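\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\BS}{\bm{\mathcal S}}
\newcommand{\RE}{\mathit{Re}}
\newcommand{\DE}{\mathit{De}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{Additive Equivalence without Closures:\\ Buckling Makes Rodlike Polymers Act as Flexible Ones in Turbulent Drag Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of the ``additive equivalence'' of flexible and rodlike polymers compares two averaged balance equations with the help of closures. We prove an equivalence for the unaveraged equations, with an explicit error. Every smooth channel flow of rods also solves the equations of finitely extensible polymers of matched concentration, up to a residual stress. At large Deborah number the mean residual is at most $3+10\Lambda$ times the mean solvent stress, at any concentration and Reynolds number. Here $\Lambda$ is the number of $e$-foldings of short waves in the rod flow per unit strain. The reason is that the two additives differ only under compression, and compressed rods buckle. Thus either the residual is a vanishing fraction of the wall stress as $\RE\to\infty$, or the rod flow amplifies disturbances by a factor exponentially large in $(\RE/\ln\RE)^{1/2}$ per unit strain.
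\end{abstract}
\maketitle

\section{Introduction}

Consider a channel of half-height $L$, driven by a constant pressure gradient $p'$. The streamwise, wall-normal and spanwise coordinates are $x$, $y$ and $z$. With solvent viscosity $\nu_0$ and unit density, the wall stress is $p'L$, and wall units are given by
\begin{equation}
\RE=L\sqrt{p'L}/\nu_0\,,\qquad y^+=y\RE/L\,,\qquad V^+=V/\sqrt{p'L}\,,
\end{equation}
where $V(y)$ is the mean velocity. Polymers raise $V^+$ from the von K\'arm\'an law towards the Maximum Drag Reduction (MDR) asymptote \cite{Virk75},
\begin{equation}\label{MDR}
V^+\approx 11.7\ln y^+-17\ .
\end{equation}
Flexible and rodlike polymers approach nearly the same asymptote, a finding known as additive equivalence \cite{Virk97}.

Benzi, Ching, Lo, L'vov and Procaccia \cite{BCLLP} explained this by showing that the mean momentum and energy balances of rods take the form found earlier for flexible polymers \cite{LPPT}. Their derivation neglects spatial fluxes, assumes nearly isotropic gradients, and estimates correlations by orders of magnitude. The two asymptotes then agree provided that the ratio $c_V^2=K/W$ of turbulent energy to Reynolds stress is the same for both additives. They also suggested that fully stretched chains should be as effective as rods. Later work obtained the MDR as the edge of the turbulent solutions of the model balances \cite{BDLP}, described the cross-overs \cite{CLP}, and tested the closures numerically \cite{BCDP}; see Ref.~\cite{RMP} for a review. Simulations have found similar drag reduction \cite{Gillissen} and similar stress profiles \cite{Boelens} for the two additives. We know of no estimate, derived from the equations of motion, of how much they differ in a turbulent flow.

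Here we derive such an estimate. It is known that a chain held taut by the flow exerts the viscous stress of a rod \cite{RH}. This does not suffice in turbulence, where the stretching rate changes sign: a compressed rod pushes on the fluid, whereas a chain goes slack. We show that this difference is limited by the dynamics of the rods themselves, uniformly in their concentration. The result, Eq.~(\ref{main}), compares the instantaneous stress fields and needs no closure. One and the same velocity field serves both additives, so nothing has to be assumed about $c_V$.

The instability that we use has known relatives: internal buckling of layered viscous media \cite{Biot}, the bend instability of active suspensions \cite{SR}, and the firehose instability. The idea that the last of these holds a compressive stress near its threshold comes from plasma physics \cite{Sch,Rosin}. The short-wave method is that of Refs.~\cite{LH,FV}. Our contributions are the two inequalities (\ref{kin}) and (\ref{dyn}), valid in arbitrary smooth flows, and the equivalence that follows from them.

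Section~\ref{ss:eq} gives the equations, and Sec.~\ref{ss:main} states the result. Section~\ref{ss:flex} reduces the difference between the additives to the compressive stress of the rods, and Sec.~\ref{ss:buckle} bounds that stress. Sections~\ref{ss:mom} and \ref{ss:en} draw the consequences for the momentum and energy balances. Section~\ref{s:concl} discusses what remains unproved.

\section{Theory of the additive equivalence}

\subsection{\label{ss:eq}Basic equations of motion}

\subsubsection{Rodlike polymers}
The velocity $\B U$ vanishes at $y=0,2L$, is periodic in $x$ and $z$, and obeys
\begin{equation}\label{NS}
\frac{D\B U}{Dt}=p'\hat{\B x}-\B\nabla p+\nu_0\nabla^2\B U+\B\nabla\cdot\B\sigma\,,\qquad \B\nabla\cdot\B U=0\ .
\end{equation}
We write $\mathcal S_{ab}=\partial U_a/\partial x_b$, denote its symmetric part by $\B E$, and define the strain rate $\gamma=(2\B E:\B E)^{1/2}$. A dot over a symbol means $D/Dt$.

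For the rods we use the turbulent model of Ref.~\cite{BCLLP}, which has no Brownian terms. The unit director $\B n$ and the stress satisfy
\begin{equation}\label{rod}
\dot{\B n}=\BS\B n-g\B n\,,\qquad g\equiv\B n\cdot\B E\B n\,,\qquad
\B\sigma^{\rm r}=T\B n\B n\,,\qquad T\equiv\mu g\ .
\end{equation}
The coefficient $\mu$, called $6\nu_{\rm p}$ in Ref.~\cite{BCLLP}, is proportional to the concentration. We call $T$ the tension. For any quantity $X$ we write $X_-=\max(-X,0)$, so that $T_-$ is the compressive stress.

\subsubsection{Flexible polymers}
For the chains we use the FENE-P model \cite{Bird}, again without Brownian terms. This means that the coil size is neglected against the contour length. Let $\B q$ be the end-to-end vector in units of the contour length, $r=|\B q|^2$, and $\tau=1/2\alpha$ the relaxation time. Then
\begin{equation}\label{flex}
\dot{\B q}=\BS\B q-\frac{\alpha\,\B q}{1-r}\,,\qquad
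\B\sigma^{\rm f}=\mu\alpha\,\frac{\B q\B q}{1-r}\ .
\end{equation}
In the usual parameters $\mu=2b\nu^{\rm f}_{\rm p}$, where $b$ is the extensibility and $\nu_{\rm p}^{\rm f}$ the polymer viscosity. We call the concentrations \emph{matched} when $\mu$ is the same in Eqs.~(\ref{rod}) and (\ref{flex}), that is, when $\nu_{\rm p}=b\nu^{\rm f}_{\rm p}/3$.

\subsection{\label{ss:main}Statistical objects and the main inequality}

Angular brackets denote the average over $x$, $z$ and $0<t<t_0$, with $t_0\to\infty$. An overbar includes also the average over $y$, and $\|X\|_j=(\ov{|X|^j})^{1/j}$. Tensors are measured in the Euclidean norm. We consider smooth solutions for which the averages below exist and are finite.

The flow preserves volume, so an overbar is also an average over fluid particles. Integrating along their paths gives
\begin{equation}\label{rule}
\ov{\dot X}\ge0\qquad\text{whenever } X\ge0\ .
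\end{equation}
No statistical assumption beyond this is used. For finite $t_0$ the inequalities below hold with additional initial-state terms, which vanish as $t_0\to\infty$.

We need one measure of the instability of the rod flow. For each fluid particle, take the maximal time intervals on which $T<0$. Cut each of them into consecutive pieces $J$ with $\int_J\gamma\,dt=1$, allowing a shorter last piece. Let $A_J$ be the largest factor by which a short wave travelling with the particle grows during $J$. It is defined precisely in Sec.~\ref{sss:wkb}, where we show that solutions of the linearized rod equations realize this growth. Put
\begin{equation}\label{Lambda}
\Lambda=\lim_{t_0\to\infty}
\frac{\text{particle average of }\sum_J\max(0,\ln A_J)}
{\text{particle average of }\int_0^{t_0}\gamma\,dt}\ .
\end{equation}
Thus $\Lambda$ counts $e$-foldings per unit strain. Finally, define
\begin{equation}\label{eta}
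\DE=\tau\|g\|_2\,,\qquad \beta=\frac{\ov{|\dot g|}}{\|g\|_2^2}\,,\qquad
\eta=\frac{3}{2\DE}+\Big(\frac{2\beta}{\DE}\Big)^{1/3}.
\end{equation}
Both $\Lambda$ and $\beta$ are properties of the rod flow alone. In particular $\eta\to0$ as $\tau\to\infty$.

\medskip
\noindent{\bf Main result.} \emph{Let $(\B U,\B n)$ be a smooth flow of the rod solution, at any $\RE$ and any concentration. Let flexible polymers of matched concentration be carried by the same velocity field, starting from any smooth $\B q$ parallel to $\B n$ with $0<r<1$. Then $(\B U,\B q)$ solves the flexible-polymer equations (\ref{NS}) and (\ref{flex}) exactly, with an additional stress $\B\rho=\B\sigma^{\rm r}-\B\sigma^{\rm f}$ that obeys}
\begin{equation}\label{main}
M\equiv\ov{|\B\rho|}\ \le\ (3+10\Lambda)\,\nu_0\ov\gamma+\eta\,\|T\|_2\ .
\end{equation}

The content of the statement is the bound. Each of the two stresses is proportional to $\mu$, but at large $\DE$ their difference is controlled by the \emph{solvent} stress $\nu_0\ov\gamma$. The proof consists of Eqs.~(\ref{kin}) and (\ref{dyn}) below.

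\subsection{\label{ss:flex}Flexible polymers in the flow of the rods}

\subsubsection{The FENE-P spring}
The spring force is parallel to $\B q$, so $\B q/|\B q|$ obeys the director equation (\ref{rod}). Hence $\B q=\sqrt r\,\B n$ at all times, and
\begin{equation}\label{h}
\B\sigma^{\rm f}=\mu h\,\B n\B n\,,\qquad h\equiv\frac{\alpha r}{1-r}\,,\qquad |\B\rho|=\mu|g-h|\ .
\end{equation}
The extension satisfies
\begin{equation}\label{w}
w\equiv\frac12\frac{D\ln r}{Dt}=g-h-\alpha\ .
\end{equation}
It stays in $0<r<1$, because $w\to-\infty$ as $r\to1$ and $w$ stays finite as $r\to0$. Differentiating $h$ and $w$ gives
\begin{equation}\label{wdot}
\dot h=\frac2\alpha\,h(h+\alpha)\,w\,,\qquad
\dot w=\dot g-\frac2\alpha\,h(h+\alpha)\,w\ .
\end{equation}

First, Eq.~(\ref{wdot}) implies $D|w|/Dt\le|\dot g|-(2/\alpha)h^2|w|$ almost everywhere. Rule (\ref{rule}) with $X=|w|$ yields
\begin{equation}\label{hw}
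\ov{h^2|w|}\le\frac\alpha2\,\ov{|\dot g|}\ .
\end{equation}

Second, Eq.~(\ref{w}) gives $w_-\le g_-+\alpha+h$. The quantity $Z=\max(0,\,w_--g_--\alpha)$ is therefore no larger than $h$, and also no larger than $|w|$. So $Z^3\le h^2|w|$. Using $\ov Z\le\|Z\|_3$ and Eq.~(\ref{hw}) we find
\begin{equation}
\ov{w_-}\le\ov{g_-}+\alpha+\Big(\frac\alpha2\,\ov{|\dot g|}\Big)^{1/3}.
\end{equation}

Third, rule (\ref{rule}) with $X=-\ln r$ gives $\ov w\le0$, and thus $\ov{|w|}=\ov w+2\ov{w_-}\le2\ov{w_-}$. In words, a chain cannot extend more than it has contracted. Since $|g-h|\le|w|+\alpha$, we obtain
\[
M\le2\ov{T_-}+3\mu\alpha+\mu\big(4\alpha\ov{|\dot g|}\big)^{1/3}.
\]
On the other hand $h>0$ implies $|g-h|\ge g_-$. With the definitions (\ref{eta}) the two bounds read
\begin{equation}\label{kin}
\ov{T_-}\ \le\ M\ \le\ 2\,\ov{T_-}+\eta\,\|T\|_2\ .
\end{equation}
This holds for any velocity field, whichever additive produced it. The lower bound shows that a large Deborah number does not by itself make the additives equivalent. At large $\DE$ their stresses agree if and only if $\ov{T_-}$ is small.

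We shall also need a third moment. We have $h^2w=\dot\Phi$, where $\Phi(r)=\int_0^r h^2(r')\,dr'/2r'\ge0$. Rule (\ref{rule}) then gives $\ov{h^3}\le\ov{h^2g}\le\|h\|_3^2\|g\|_3$. Hence $\|h\|_3\le\|g\|_3$ and
\begin{equation}\label{third}
\|\B\rho\|_3\le2\|T\|_3\ .
\end{equation}

\subsubsection{Other spring laws}
The limit of Eq.~(\ref{kin}) does not depend on the spring. Replace $1/(1-r)$ in Eq.~(\ref{flex}) by a smooth, positive, increasing function $f(r)$ such that $f$ and $f'/f$ diverge at $r=1$. This includes the inverse Langevin and wormlike-chain laws. With $H=\alpha f$ we now have
\[
w=g-H\,,\qquad \dot w=\dot g-2r(f'/f)Hw\,,\qquad |\B\rho|=\mu\,|w+(1-r)H|\ .
\]

Fix $h_0>0$ and let $\alpha\to0$. On the set $H\ge h_0$ we have $r\ge r_0$ with $r_0\to1$, so the damping rate $2r(f'/f)H$ diverges uniformly there. As in Eq.~(\ref{hw}), the contribution of this set to $\ov{|w|}$ tends to zero. On the remaining set $w_-\le g_-+h_0$. Thus $\limsup\ov{|w|}\le2\ov{g_-}+2h_0$. Moreover $(1-r)H\le h_0+(1-r_0)(|g|+|w|)$. Since $h_0$ is arbitrary, $\limsup_{\tau\to\infty}M\le2\ov{T_-}$. The main result therefore holds for all these springs in the limit $\tau\to\infty$, with the last term of Eq.~(\ref{main}) omitted.

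\subsection{\label{ss:buckle}Buckling of compressed rods}

\subsubsection{\label{sss:wkb}Short waves on an arbitrary flow}
Let $\B P=\B 1-\B n\B n$. Linearizing Eqs.~(\ref{NS}) and (\ref{rod}) about the given flow gives
\begin{subequations}\label{lin}
\begin{eqnarray}
\frac{D\,\delta\B U}{Dt}+\BS\,\delta\B U&=&-\B\nabla\delta p+\nu_0\nabla^2\delta\B U+\B\nabla\cdot\delta\B\sigma\,,\label{lin-a}\\
\frac{D\,\delta\B n}{Dt}+\delta\B U\cdot\B\nabla\B n&=&\B P\,\delta\BS\,\B n+\B Q\,\delta\B n\,,\label{lin-b}\\
\delta\B\sigma&=&\mu\,(\B n\cdot\delta\BS\,\B n+2\,\delta\B n\cdot\B E\B n)\,\B n\B n+T(\delta\B n\,\B n+\B n\,\delta\B n)\,,
\end{eqnarray}
\end{subequations}
where $\B\nabla\cdot\delta\B U=0$ and $\B Q\B a\equiv\B P\BS\B a-g\B a-(\B a\cdot\BS\B n)\B n$.

Choose a phase $\phi$ with $\dot\phi=0$, and let $\B k$ be the unit vector along $\B\nabla\phi$. Then
\begin{equation}\label{k}
\dot{\B k}=-\BS^{\rm T}\B k+(\B k\cdot\B E\B k)\B k\,,\qquad
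\dot c=c\,(\B k\cdot\B E\B k-g)\,,\qquad c\equiv\B k\cdot\B n\ .
\end{equation}
For a large wavenumber $N$ we try
\begin{equation}\label{ans}
\delta\B n=\B a\,e^{iN\phi},\qquad
\delta\B U=\B\nabla\times\Big[\frac{\B k\times\B v}{N^2|\B\nabla\phi|^2}\,e^{iN\phi}\Big],\qquad
\delta p=\pi e^{iN\phi},
\end{equation}
with real amplitudes satisfying $\B a\cdot\B n=\B v\cdot\B k=0$. Here $\delta\B U=O(1/N)$ and $\delta\BS=\B v\B k\,e^{iN\phi}+O(1/N)$. The leading terms of Eqs.~(\ref{lin}) cancel if
\begin{subequations}\label{amp}
\begin{eqnarray}
\dot{\B a}&=&\B Q\B a+c\,\B P\B v\,,\label{amp-a}\\
\pi\B k&=&\nu_0\B v+\mu c\,(c\,\B n\cdot\B v+2\B a\cdot\B E\B n)\,\B n+T\,[c\,\B a+(\B a\cdot\B k)\B n]\ .\label{amp-b}
\end{eqnarray}
\end{subequations}
The operator acting on $\B v$ in Eq.~(\ref{amp-b}) is positive definite on the plane normal to $\B k$. So $\B v$ and $\pi$ are smooth linear functions of $\B a$. Equation (\ref{amp-a}) is then a linear ordinary differential equation along each path, and it preserves $\B a\cdot\B n=0$. For $J=[t_1,t_2]$ we define
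\begin{equation}\label{A}
A_J=\max\,|\B a(t_2)|/|\B a(t_1)|\,,
\end{equation}
the maximum being taken over the initial $\B k$ and $\B a$.

To see that this is true growth, take $\B a$ supported in a small material neighborhood of an interior particle, and substitute Eq.~(\ref{ans}) into Eqs.~(\ref{lin}). The inertial terms and the error in Eq.~(\ref{lin-b}) are $O(1/N)$, because $\dot\phi=0$. The total stress is $\B\Xi e^{iN\phi}+O(1/N)$, where $\B\Xi\B k=0$ by Eq.~(\ref{amp-b}). The divergence of its first part is $\B b\,e^{iN\phi}$ with $\B b=\B\nabla\cdot\B\Xi$, and
\[
\B b\,e^{iN\phi}=\B\nabla\cdot\Big[\frac{\B b\B k\,e^{iN\phi}}{iN|\B\nabla\phi|}\Big]+O(1/N)\ .
\]
Every error is thus an $O(1/N)$ source or the divergence of an $O(1/N)$ stress.

Now let $\mathcal E$ be the volume integral of $|\delta\B U|^2+|\delta\B n|^2$, evaluated for the difference between Eq.~(\ref{ans}) and the exact solution of Eqs.~(\ref{lin}) with the same initial data. Multiply Eq.~(\ref{lin-a}) by $\delta\B U$ and Eq.~(\ref{lin-b}) by $\delta\B n$, and integrate. The term $\mu(\B n\cdot\delta\BS\B n)^2$ is dissipative. The other stress terms and the term $\B P\delta\BS\B n$ contribute expressions linear in $\delta\BS$, which the viscous dissipation absorbs by Young's inequality. This gives $d\mathcal E/dt\le C(\mathcal E+N^{-2})$ on $J$, with $C$ independent of $N$. Hence $\mathcal E=O(N^{-2})$.

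Take real parts, let $N\to\infty$, and then shrink the neighborhood. We obtain exact solutions of Eqs.~(\ref{lin}) whose root-mean-square size grows by a factor arbitrarily close to $A_J$.

\subsubsection{A lower bound on the amplification}
The two polarizations of $\B a$ are coupled, and the coupling becomes singular as $\mu/\nu_0\to\infty$. We avoid solving for them by following the area $\Sigma$ spanned by two solutions of Eq.~(\ref{amp-a}). The product of the two singular values of the propagator equals the growth of this area, so
\begin{equation}\label{area}
A_J^2\ge\Sigma(t_2)/\Sigma(t_1)\ .
\end{equation}
By Liouville's formula, $D\ln\Sigma/Dt$ is the trace of the right side of Eq.~(\ref{amp-a}) on the plane normal to $\B n$.

Write $\B k=c\,\B n+s\,\B m$, where $\B m$ is a unit vector normal to $\B n$ and $c^2+s^2=1$. Put $\B l=\B n\times\B m$ and $\B j=c\,\B m-s\,\B n$. Then $\B a=a_l\B l+a_m\B m$ and $\B v=v_l\B l+v_j\B j$. The $\B l$ and $\B j$ components of Eq.~(\ref{amp-b}) are
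\begin{equation}\label{v}
\nu_0v_l=-Tc\,a_l\,,\qquad
\tilde\nu\,v_j=2\mu cs\,\B a\cdot\B E\B n-T(c^2-s^2)\,a_m\,,\qquad
\tilde\nu\equiv\nu_0+\mu c^2s^2 .
\end{equation}
Also $c\,\B P\B v=c\,v_l\B l+c^2v_j\B m$. By incompressibility the trace of $\B Q$ on the plane is $-3g$. Therefore
\begin{equation}\label{tr}
\frac{D\ln\Sigma}{Dt}=-3g-\frac{Tc^2}{\nu_0}-\frac{Tc^2(c^2-s^2)}{\tilde\nu}
+\frac{2\mu c^3s}{\tilde\nu}\,\B m\cdot\B E\B n\ .
\end{equation}

The last term can be as large as $\gamma\sqrt{\mu/\nu_0}$, but its large part is a total derivative. Indeed, Eq.~(\ref{k}) reads
\[
\dot c=c\,[\,2cs\,\B m\cdot\B E\B n+s^2(\B m\cdot\B E\B m-g)\,]\ .
\]
We use this to eliminate $\B m\cdot\B E\B n$. With $T=\mu g$ and $\vartheta\equiv\mu c^2s^2/\tilde\nu$, which lies in $[0,1)$, we get the identity
\begin{equation}\label{id}
\frac{D\ln\Sigma}{Dt}=-\frac{Tc^2}{\nu_0}-\frac{Tc^4}{\tilde\nu}-(3-2\vartheta)\,g
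+\frac{\mu c\,\dot c}{\tilde\nu}-\vartheta\,\B m\cdot\B E\B m\ .
\end{equation}

Let $J$ be one of the intervals in Eq.~(\ref{Lambda}). Choose the wave for which $\B k=\B n$ at the \emph{final} time $t_2$. Then $c>0$ throughout $J$, by Eq.~(\ref{k}). We treat the five terms of Eq.~(\ref{id}) as follows.

(i) The second and third terms are nonnegative, because $T=\mu g\le0$ on $J$.

(ii) The fourth term integrates to $\int_{c(t_1)}^1\mu c\,dc/[\nu_0+\mu c^2(1-c^2)]\ge0$.

(iii) The fifth term is at least $-\gamma/\sqrt3$, because no eigenvalue of the traceless tensor $\B E$ exceeds $\gamma/\sqrt3$ in modulus.

(iv) The first term is $T_-c^2/\nu_0$, and we need a lower bound on $c$. The tensor $\B k\B k-\B n\B n$ has norm $\sqrt2\,|s|$, and $|\B E|=\gamma/\sqrt2$. So Eq.~(\ref{k}) gives $|\dot c|\le\gamma c|s|$. Writing $c=1/\cosh\psi$, this becomes $|\dot\psi|\le\gamma$ wherever $\psi>0$. Since $\psi(t_2)=0$ and $\int_J\gamma\,dt\le1$, we have $c\ge1/\cosh1$ on $J$.

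Combining these with Eq.~(\ref{area}) gives
\begin{equation}\label{J}
\int_JT_-\,dt\le\nu_0\cosh^2\!1\,\Big(2\ln A_J+\frac1{\sqrt3}\int_J\gamma\,dt\Big)\ .
\end{equation}
The concentration has dropped out. We sum over $J$, average over the particles, and use $\cosh^21<2.39$. The result is
\begin{equation}\label{dyn}
\ov{T_-}\le\Big(\frac32+5\Lambda\Big)\,\nu_0\ov\gamma\ .
\end{equation}
Equations (\ref{kin}) and (\ref{dyn}) together prove Eq.~(\ref{main}).

\subsubsection{\label{sss:helix}An exact nonlinear solution}
An example in unbounded fluid shows what the instability leads to. It is a wave on a uniform strain \cite{CC}, analogous to the circularly polarized firehose wave \cite{Rosin}. For any strain rate $\lambda(t)$ take
\begin{equation}
\B U=\lambda\Big(x,-\frac y2,-\frac z2\Big)+\frac\omega N\,(0,\sin Nx,-\cos Nx)\,,\qquad
\B n=(\cos\theta,\ \sin\theta\cos Nx,\ \sin\theta\sin Nx)\,,
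\end{equation}
where $\omega$, $\theta$ and $N$ depend on time and $\dot N=-\lambda N$. The tension is uniform in space. Equations (\ref{NS}) and (\ref{rod}) reduce exactly to
\begin{eqnarray}
&&g=\lambda\big(1-\tfrac32\sin^2\theta\big)+\omega\sin\theta\cos\theta\,,\qquad
\frac{d\ln\tan\theta}{dt}=-\frac32\lambda+\omega\cot\theta\,,\nonumber\\
&&\dot\omega+\tfrac12\lambda\omega=-N^2(\nu_0\omega+T\sin\theta\cos\theta)\ .
\end{eqnarray}
For short waves the last bracket vanishes to leading order, and then
\begin{equation}\label{helix}
T=\frac{\mu\lambda\,(1-\frac32\sin^2\theta)}{1+(\mu/\nu_0)\sin^2\theta\cos^2\theta}\,,\qquad
-\sigma^{\rm r}_{xx}=\nu_0\Big(\frac{d\ln\tan\theta}{dt}+\frac32\lambda\Big)\ .
\end{equation}

Straight rods, $\theta=0$, carry the compression $\mu|\lambda|$ when $\lambda<0$. This exceeds $\nu_0\gamma$ by an arbitrarily large factor, so the amplification term cannot be dropped from Eq.~(\ref{J}).

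A small seed $\theta_0$, however, reaches angles of order one after a compressive impulse of about $\nu_0\ln(1/\theta_0)$. The tension is then of order $\nu_0|\lambda|$, however large $\mu$ is. The mean director $\cos\theta$ obeys $d\ln\cos\theta/dt=\lambda-T/\mu$, which is Eq.~(\ref{w}) with $\sqrt r=\cos\theta$ and $\alpha=0$. Seen from large scales, a helix of rods is a slack chain.

\subsection{\label{ss:mom}The momentum balance equation}

Let $\B u$ be the velocity fluctuation, $S=dV/dy$, $W=-\langle u_xu_y\rangle$ and $K=\langle|\B u|^2\rangle/2$. The profiles $S$ and $W$ of the \emph{rod} flow satisfy the momentum balance of the \emph{flexible} solution in the form
\begin{equation}\label{mom}
\nu_0S+W+\langle\sigma^{\rm f}_{xy}\rangle=p'(L-y)-\langle\rho_{xy}\rangle\,,\qquad
\frac1{2L}\int_0^{2L}|\langle\rho_{xy}\rangle|\,dy\le\frac M2\,,
\end{equation}
where we used $|n_xn_y|\le1/2$.

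To compare $M$ with the wall stress, multiply Eq.~(\ref{NS}) by $\B U$ and average. The kinetic energy stays bounded by Poincar\'e's inequality, so
\begin{equation}\label{power}
\varepsilon_0+\varepsilon^{\rm r}=p'\ov V\,,\qquad
\varepsilon_0=\nu_0\ov{\gamma^2}\,,\qquad \varepsilon^{\rm r}=\ov{T^2}/\mu\,,
\end{equation}
where $\ov V$ is the bulk velocity. Hence $\nu_0\ov\gamma\le(\nu_0p'\ov V)^{1/2}$, and Eq.~(\ref{main}) becomes
\begin{equation}\label{Re}
\frac M{p'L}\le(3+10\Lambda)\Big(\frac{\ov V^{\,+}}{\RE}\Big)^{1/2}+\eta\,\frac{\|T\|_2}{p'L}\ .
\end{equation}

Take the limit $\tau\to\infty$ first, and consider rod flows with $\ov V^{\,+}=O(\ln\RE)$. This covers everything between the von K\'arm\'an law and Eq.~(\ref{MDR}). Equation (\ref{Re}) then leaves two possibilities as $\RE\to\infty$:
\begin{itemize}
\item the residual is a vanishing fraction of the wall stress; or
\item along a sequence of Reynolds numbers, $\Lambda$ exceeds a constant times $(\RE/\ln\RE)^{1/2}$.
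\end{itemize}
For example, if the amplification per unit strain is bounded by any fixed power of $\RE$, then $\Lambda=O(\ln\RE)$ and $M/p'L=O(\RE^{-1/2}\ln^{3/2}\RE)$.

\subsection{\label{ss:en}The energy balance equation}

The residual is also small compared with the polymer stress itself when the concentration is high. Equation (\ref{power}) gives $\nu_0\ov\gamma\le(\nu_0\varepsilon_0)^{1/2}$ and $\|T\|_2=(\mu\varepsilon^{\rm r})^{1/2}$, so
\begin{equation}\label{conc}
\frac M{\|T\|_2}\le(3+10\Lambda)\Big(\frac{\nu_0}\mu\,\frac{\varepsilon_0}{\varepsilon^{\rm r}}\Big)^{1/2}+\eta\ .
\end{equation}
The bracket is small when $\mu\gg\nu_0$ and the polymers take a finite share of the dissipation. These are the conditions under which rods approach the MDR in Ref.~\cite{BCLLP}.

In the balance equation for the turbulent energy, or for any other moment of the velocity, the polymers enter through averages of the form $\B\Psi:\B\sigma$, where $\B\Psi$ is built from the velocity field. Applying the Cauchy--Schwarz and H\"older inequalities and Eq.~(\ref{third}) gives
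\begin{equation}\label{Psi}
\ov{|\B\Psi:\B\rho|}\le M^{1/2}\Big(\ov{(\B n\cdot\B\Psi\B n)^2|\B\rho|}\Big)^{1/2}
\le\big(2M\|T\|_3\big)^{1/2}\,\|\B n\cdot\B\Psi\B n\|_3\ .
\end{equation}
The choice $\B\Psi=\B\nabla\B u$ controls the polymer term in the balance of $K$. The choice $\B\Psi=\BS$ compares the total power $\varepsilon^{\rm f}=\ov{\B\sigma^{\rm f}:\BS}$ absorbed by the chains with that absorbed by the rods:
\begin{equation}\label{work}
\frac{|\varepsilon^{\rm r}-\varepsilon^{\rm f}|}{\varepsilon^{\rm r}}\le\Big(\frac{2FM}{\|T\|_2}\Big)^{1/2},\qquad
F\equiv\frac{\ov{|T|^3}}{\|T\|_2^3}\ .
\end{equation}
Thus the polymer terms of the two additives agree in value as well as in form, within these errors. This holds for the whole hierarchy of moment equations, with all spatial fluxes retained.

\section{\label{s:concl}Conclusions}

We have replaced the closure-based correspondence between two balance equations by an inequality for the equations of motion. At large Deborah number, and for matched concentrations $\nu_{\rm p}=b\nu_{\rm p}^{\rm f}/3$, a flow of rods is also a flow of flexible polymers up to the residual (\ref{main}). For moderate $\Lambda$ this residual is of the order of the solvent stress, which the derivations of the MDR in Refs.~\cite{BCLLP,LPPT} also neglect. To this accuracy the flexible equations admit the same $V(y)$, $W(y)$ and $K(y)$ as the rod equations, and therefore the same $c_V$ and the same slope. The statement does not require a logarithmic profile, and it holds away from the MDR too.

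The result has four limits.

First, we have not bounded $\Lambda$ a priori. Equation (\ref{main}) holds for every smooth flow, but it gives a small residual only if $\Lambda$ is not too large. The example of Sec.~\ref{sss:helix} suggests that $\Lambda$ is of the order of the logarithm of the inverse noise level, since a wave cannot grow beyond angles of order one. This is a heuristic estimate and was not used in the proofs.

Second, we have shown that rod flows nearly solve the flexible equations. To conclude that an experiment with flexible polymers selects the same state, one also needs its statistics to be unique and insensitive to the residual. We have not proved this, nor have we computed the constants in Eq.~(\ref{MDR}).

Third, the bounds are averages across the channel, and they do not resolve the buffer layer.

Fourth, the chains must be able to reach full extension. Weakly stretched, Hookean chains are not covered. The different laws $K\propto y$ for rods and $K\propto y^2$ for chains, predicted in Ref.~\cite{BCLLP}, refer to that regime. At large $\DE$ the flexible equations admit the profile of the rods, up to the residual.

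Finally, Eq.~(\ref{dyn}) can be tested in a simulation of rods alone. It implies
\begin{equation}
\frac{\ov{g_-}}{\|g\|_2}\le\Big(\frac32+5\Lambda\Big)\Big(\frac{\nu_0\varepsilon_0}{\mu\varepsilon^{\rm r}}\Big)^{1/2}.
\end{equation}
As the concentration grows, the distribution of the stretching rate along the rods must therefore become one-sided, unless $\Lambda$ grows as well. Both sides can be evaluated along particle paths, with $\Lambda$ obtained from Eqs.~(\ref{k}) and (\ref{amp}).

\end{document}
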